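\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\gam}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\tv}{\tilde{v}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SH}{\mathcal{S}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bW}{\mathbf{W}}

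\begin{document}

\title{Reductions of the Hirota--Miwa equation\\ with more than one bilinear form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hone, Kouloukas and Quispel proved that the tau function of the generalized DTKQ equation satisfies two three-term bilinear equations, the second of which depends on the parity of the order $N$. We place that equation in a three-index family of birational maps, whose bilinear forms run through all primitive three-term Gale--Robinson recurrences. Apart from three recurrences of low order, we determine every type of three-term bilinear equation, of any order and with coefficients of any period, that a generic solution satisfies. The number of types is always one or three, and a simple arithmetical condition decides which. In particular, for every $N\geq4$ the generalized DTKQ equation has exactly three, whatever the parity of $N$. The proof compares dispersion relations and two-soliton phase shifts. We also construct a symplectic, isospectral B\"acklund transformation for the $(Q,-P)$ reductions of the discrete time Toda equation, which answers a question of the same authors.
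\end{abstract}

\section{Introduction}

The difference equation of order $N\geq 2$ given by
\beq\label{dtkq}
\Big(\sum_{j=0}^{N}u_{n+j}+\be\Big)\prod_{j=1}^{N-1}u_{n+j}=\al
\eeq
was introduced for $\be=0$ by Demskoi, Tran, van der Kamp and Quispel (DTKQ) \cite{DTKQ}, and for arbitrary $\be$ by Hone, Kouloukas and Quispel \cite{HKQ}. The main theorem of \cite{HKQ} says that the substitution $u_n=\tau_{n+3}\tau_n/(\tau_{n+2}\tau_{n+1})$ converts (\ref{dtkq}) into
$$
\tau_{n+N+2}\tau_n=\gam_n\tau_{n+N+1}\tau_{n+1}+\al\,\tau_{n+N}\tau_{n+2},\qquad \gam_{n+2}=\gam_n,
$$
and that $\tau_n$ then satisfies a second three-term bilinear equation, with a first integral as one coefficient. The second equation is of discrete KdV type for even $N$, and of discrete Toda type for odd $N$.

Other instances of this phenomenon are known. Somos-4 and Somos-5 sequences satisfy infinitely many three-term relations \cite{svdp,svininsomos}. Each travelling wave reduction of the lattice KdV equation has two bilinear forms \cite{HKW}, a fact used in \cite{HK} to study Liouville integrability. Relations with more terms have been found for Somos-6 and Somos-7; see \cite{beluhov} and its references. These are all existence results. To our knowledge it has not been decided which recurrences have a second three-term form, nor whether the known lists are complete. Here we answer both questions.

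Let $r,s,N$ be positive integers with $r<s$, $r<N$ and $\gcd(r,s,N)=1$, and put $k=N+s-r$. We consider the equation
\beq\label{equ}
\sum_{j=0}^{k-1}\ \prod_{i=0}^{r-1}u_{n+j+i}+\be=\al\sum_{j=r}^{s-1}\ \prod_{i=0}^{N-r-1}\frac{1}{u_{n+j+i}},
\eeq
which defines a birational map in dimension $N+s-2$ and is (\ref{dtkq}) when $(r,s)=(1,2)$. Its bilinear form will turn out to be
\beq\label{hir}
\tau_{n+N+s}\tau_n=\gam_n\,\tau_{n+k}\tau_{n+r}+\al\,\tau_{n+N}\tau_{n+s}.
\eeq
For constant $\gam_n$ this is the general three-term Gale--Robinson recurrence, or plane wave reduction of the Hirota--Miwa equation. The condition on the gcd only excludes recurrences that decouple.

Three distinct products $\tau_{n+i}\tau_{n+j}$ with the same value of $i+j$ can always be written, after a shift of $n$, as those in
\beq\label{form}
A_n\,\tau_{n+a+2b+c}\tau_n+B_n\,\tau_{n+a+b+c}\tau_{n+b}+C_n\,\tau_{n+b+c}\tau_{n+a+b}=0,
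\eeq
for positive integers $a,b,c$. We say that a nowhere zero sequence $\tau_n$ \emph{has a bilinear form of type} $(a,b,c)$ if (\ref{form}) holds for some periodic sequences $A_n,B_n,C_n$, not all identically zero. The coefficients and their period may depend on the solution, so first integrals and periodic quantities are allowed. The types $(a,b,c)$ and $(c,b,a)$ are identified. Thus (\ref{hir}) has type $(s-r,r,N-r)$. We call the types
$$
(1,1,1),\qquad (1,1,2),\qquad (2,1,3)
$$
\emph{exceptional}. The first two are Somos-4 and Somos-5, and the third has order 7.

We say that (\ref{hir}) is \emph{of KdV type} if it can be written as
\beq\label{kdv1}
\tau_{n+2p+q}\tau_n=X_n\,\tau_{n+p+q}\tau_{n+p}+Y_n\,\tau_{n+2p}\tau_{n+q}.
\eeq
This happens in the following four cases, which overlap only for exceptional types. In each case $p\neq q$ and $\gcd(p,q)=1$.
\beq\label{table}
\begin{array}{c|c|c}
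\text{condition} & (p,q) & (X_n,Y_n)\\ \hline
s=2r & (r,N) & (\gam_n,\al)\\
N=2r & (r,s) & (\gam_n,\al)\\
s=N+r & (N,r) & (\al,\gam_n)\\
N=s+r & (s,r) & (\al,\gam_n)
\end{array}
\eeq
Finally, when $\gam_{n+\ell}=\gam_n$, a solution of (\ref{hir}) is called \emph{generic} if $\al,\gam_0,\ldots,\gam_{\ell-1}$, $\tau_0,\ldots,\tau_{N+s-1}$ are algebraically independent over $\Q$. Our main result is the following.

\begin{theorem}\label{main}
Let $\ell$ be a divisor of $s$.
\begin{enumerate}
\item[(i)] The sequence
\beq\label{tausub}
u_n=\frac{\tau_{n+s+1}\tau_n}{\tau_{n+s}\tau_{n+1}}
\eeq
satisfies (\ref{equ}) for some constant $\be$ if and only if $\tau_n$ satisfies (\ref{hir}) with $\gam_{n+s}=\gam_n$.
\item[(ii)] Suppose that $\gam_{n+\ell}=\gam_n$ and $\al\gam_n\neq0$. If (\ref{hir}) is of KdV type and $\gcd(\ell,p)=1$, then for every nowhere zero solution there is a periodic sequence $K_n$ such that both
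\begin{align}
X_{n+q}\,\tau_{n+p+2q}\tau_n+X_nY_{n+q}\,\tau_{n+2q}\tau_{n+p}&=K_n\,\tau_{n+p+q}\tau_{n+q},\label{kdv2}\\
\tau_{n+2p+2q}\tau_n-Y_nY_{n+q}\,\tau_{n+2q}\tau_{n+2p}&=K_n\,\tau_{n+p+q}^2.\label{toda}
\end{align}
\item[(iii)] Conversely, suppose that the type of (\ref{hir}) is not exceptional, and that a generic solution with $\gam_{n+\ell}=\gam_n$ has a bilinear form of a different type. Then (\ref{hir}) is of KdV type, $\gcd(\ell,p)=1$, and the second type is that of (\ref{kdv2}) or that of (\ref{toda}).
\end{enumerate}
\end{theorem}

The case $\ell=1$ deals with the autonomous Gale--Robinson recurrences. The case $\ell=s$ deals with generic solutions of (\ref{equ}), meaning those whose parameters and initial data are algebraically independent.

\begin{corollary}\label{cor}
Outside the exceptional types, the tau function of a generic solution of (\ref{equ}) has bilinear forms of exactly three types if $(r,s)=(1,2)$, $N=2r$ or $s=N+r$, and of exactly one type otherwise. In particular, for $N$ of either parity the tau function of (\ref{dtkq}) satisfies both
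\begin{align}
\gam_{n+N}\,\tau_{n+2N+1}\tau_n+\al\gam_n\,\tau_{n+2N}\tau_{n+1}&=K_n\,\tau_{n+N+1}\tau_{n+N},\label{d2}\\
\tau_{n+2N+2}\tau_n-\al^2\,\tau_{n+2N}\tau_{n+2}&=K_n\,\tau_{n+N+1}^2,\label{d3}
\end{align}
where $K_n/\gam_n$ is constant for even $N$ and $K_n$ is constant for odd $N$. For $N\geq4$ a generic solution has no bilinear form of a fourth type.
\end{corollary}

Theorem 1.1 of \cite{HKQ} consists of part (i) for $(r,s)=(1,2)$, together with (\ref{d2}) for even $N$ and (\ref{d3}) for odd $N$. Parts (i) and (ii) are obtained by extending calculations in \cite{HKQ,HKW}. The case $(r,s,N)=(1,4,4)$ of (i) is Example 2.3 in \cite{HKW}, and (\ref{kdv2}) with $Y_n$ constant and $X_{n+q}=X_n$ is Proposition 4.2 there. For the non-autonomous lattice KdV equation itself, three bilinear formulations were given by Kajiwara and Ohta \cite{KO}. Other multi-index families of difference equations related to the DTKQ equation have been constructed by Svinin \cite{svinin14,svinin16}. The principal new statement is part (iii).

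The paper is organized as follows. Parts (i) and (ii) are proved in section 2, and part (iii) in section 3. In section 4 we take up the problem, posed in the conclusions of \cite{HKQ}, of finding a B\"acklund transformation (BT) and an analogue of the lifted DTKQ equation for the $(Q,-P)$ Toda reductions with $Q>1$. Section 5 contains examples, and section 6 some conclusions. Throughout, $\SH$ is the shift operator, and primes never denote derivatives.

\section{Tau functions and three bilinear forms}

\begin{proof}[Proof of Theorem \ref{main}(i)]
For any nowhere zero sequence $\tau_n$, define $\gam_n$ by (\ref{hir}), and let $\be_n$ be the result of solving (\ref{equ}) for $\be$. Put $V_n=\tau_n/\tau_{n+s}$, so that $u_n=V_n/V_{n+1}$. The products and sums in (\ref{equ}) telescope to give
\beq\label{lift}
\be_{n+1}-\be_n=\frac{V_n-\al V_{n+N}}{V_{n+r}}-V_{n+k}\Big(\frac{1}{V_{n+N+s}}-\frac{\al}{V_{n+s}}\Big).
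\eeq
On the other hand, (\ref{hir}) can be written in two ways as
\beq\label{gamV}
\gam_n=\frac{\tau_{n+N+s}\tau_{n+s}}{\tau_{n+k}\tau_{n+r}}\,(V_n-\al V_{n+N})
=\frac{\tau_{n+N}\tau_n}{\tau_{n+k}\tau_{n+r}}\Big(\frac{1}{V_{n+N}}-\frac{\al}{V_n}\Big).
\eeq
Using the first expression for $\gam_n$ and the second for $\gam_{n+s}$, we find
$$
\be_{n+1}-\be_n=\frac{\tau_{n+k}\tau_{n+r+s}}{\tau_{n+N+s}\tau_{n+s}}\,(\gam_n-\gam_{n+s}),
$$
and the claim follows.
\end{proof}

\begin{remark}\label{generic}
The two sets of data
$$
(\al,\be,u_0,\ldots,u_{N+s-3},\tau_0,\ldots,\tau_s),\qquad
(\al,\gam_0,\ldots,\gam_{s-1},\tau_0,\ldots,\tau_{N+s-1})
$$
are each birationally equivalent over $\Q$ to $(\al,\tau_0,\ldots,\tau_{N+2s-1})$. Moreover, $u_n$ determines $\tau_n$ up to a factor $\rho^ng_n$ with $g_{n+s}=g_n$, and such a factor does not affect which types of bilinear form occur. So the question for generic solutions of (\ref{equ}) is the same as that for (\ref{hir}) with $\ell=s$.
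\end{remark}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Write $\tau_{ij}=\tau_{n+ip+jq}$, and define $K_n$ by (\ref{toda}). Equation (\ref{kdv1}) and its shift by $q$ are
$$
\tau_{21}\tau_{00}-Y_n\tau_{20}\tau_{01}=X_n\tau_{11}\tau_{10},\qquad
\tau_{22}\tau_{01}-Y_{n+q}\tau_{21}\tau_{02}=X_{n+q}\tau_{12}\tau_{11}.
$$
This is a linear system for $\tau_{21},\tau_{01}$ with determinant $K_n\tau_{11}^2$. Eliminating $\tau_{21}$ gives (\ref{kdv2}), and eliminating $\tau_{01}$ gives
\beq\label{kdv3}
X_n\tau_{22}\tau_{10}+X_{n+q}Y_n\tau_{12}\tau_{20}=K_n\tau_{21}\tau_{11}.
\eeq
It remains to show that $K_n$ is periodic. First we claim that
\beq\label{star}
X_nX_{n+p}Y_{n+p+q}=X_{n+q}X_{n+p+q}Y_n.
\eeq
In the first row of (\ref{table}), $\ell$ divides $2p$ and is coprime to $p$. So either $\ell=1$, or $\ell=2$ and $p$ is odd, and in both cases $X_nX_{n+p}$ is constant. In the second row $X_n$ has period $q$, in the third $Y_n$ has period $p+q$, and in the fourth $\ell=1$. Hence (\ref{star}) always holds.

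Now shift (\ref{kdv2}) by $p$ and multiply it by $X_n$, and multiply (\ref{kdv3}) by $X_{n+p+q}$. By (\ref{star}) the left-hand sides agree, so
\beq\label{Kper}
X_nK_{n+p}=X_{n+p+q}K_n.
\eeq
If $X_{n+q}=X_n$, this says that $K_n/X_n$ has period $p$. The only other possibility is the first row with $\ell=2$ and $p,q$ odd, and then $K_n$ has period $p$.
\end{proof}

With $a=|p-q|$ and $b=\min(p,q)$, the equations (\ref{kdv1}) and (\ref{kdv2}) have the types $(a,b,b)$ and $(a,b,a+b)$, in some order, while (\ref{toda}) has type $(a,2b,a)$. These three types are distinct.

\section{Solitons and the proof of the main theorem}

A second bilinear form for the generic solution is inherited by the soliton solutions of (\ref{hir}), constructed by Hirota's method \cite{hirotabook}. We shall see that one and two solitons already determine its type.

To a type $\si=(a,b,c)$, of order $L=a+2b+c$, we attach the vector $\bmm_n\in\C^3$ of the three products in (\ref{form}), the vector
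$$
\bh(x)=\big(1+x^L,\ x^b+x^{a+b+c},\ x^{a+b}+x^{b+c}\big)^T,
$$
and the polynomial
\beq\label{Fdef}
F(x,t)=(1,-t,t-1)\,\bh(x)=(1-x^{a+b})(1-x^{b+c})-t\,x^b(1-x^a)(1-x^c).
\eeq
For $\gam_n=t$ and $\al=1-t$, the recurrence of type $\si$ has the solution $\tau_n=1$, and $F(x,t)=0$ is the dispersion relation of its linearization. Solving for $t$ gives $t=f_\si(x)$, where
\beq\label{fdef}
f_\si(x)=\frac{(1-x^{a+b})(1-x^{b+c})}{x^b(1-x^a)(1-x^c)}
=1+\frac{(1-x^b)(1-x^{a+b+c})}{x^b(1-x^a)(1-x^c)}.
\eeq
For the three types at the end of section 2, this formula gives
\beq\label{ftriple}
f_{(a,b,b)}=f_{(a,b,a+b)}+1,\qquad f_{(a,2b,a)}=f_{(a,b,a+b)}^{\,2}.
\eeq
We also need the expansion
\beq\label{log}
\log\big(x^bf_\si\big)=\psi_{a,b}+\psi_{c,b},\qquad
\psi_{e,b}=\sum_{j\geq1}\frac{x^{je}-x^{j(e+b)}}{j}=x^e+O(x^{e+1}),
\eeq
and the two-soliton phase factor
\beq\label{phase}
\Theta_\si(\la,\mu)=-\mu^L\,\frac{F\big(\la/\mu,f_\si(\la)\big)}{F\big(\la\mu,f_\si(\la)\big)}.
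\eeq

\begin{lemma}\label{flem}
The function $f=f_\si$ satisfies $f(1/x)=f(x)$. If $\zeta\in\C^*$ is a pole of $f$, then $\zeta^b\neq1$, and the pole has order at most two, with equality only if $\zeta^a=\zeta^c=1$. If $\gcd(a,b,c)=1$ and $f(\om x)=f(x)$ identically, then $\om=1$.
\end{lemma}

\begin{proof}
The symmetry and the statement about orders are clear from (\ref{fdef}). If $\zeta^b=1$, then $(1-x^{a+b})/(1-x^a)$ and $(1-x^{b+c})/(1-x^c)$ are both regular at $\zeta$. For the last claim, let $a\leq c$. The leading term of $f$ gives $\om^b=1$, and the lowest term in (\ref{log}) then gives $\om^a=1$. So $\psi_{a,b}$ is invariant under $x\mapsto\om x$. Hence so is $\psi_{c,b}$, which gives $\om^c=1$.
\end{proof}

From now on $\si=(a,b,c)$ is the type of (\ref{hir}), so that $\gcd(a,b,c)=1$, and $\si'=(a',b',c')$ is another type, with no condition on its gcd. Quantities attached to $\si'$ carry a prime, and $\one=(1,1,1)^T$.

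\begin{lemma}\label{soliton}
Suppose that a generic solution of (\ref{hir}) with $\gam_{n+\ell}=\gam_n$ has a bilinear form of type $\si'$. Then the following hold.
\begin{enumerate}
\item[(a)] $f'=R(f)$ for a rational function $R$.
\item[(b)] Let $\la$ be transcendental, $f(\mu)=f(\la)$ and $\mu\neq\la^{\pm1}$. Then $\Theta_{\si'}(\la,\mu)=\Theta_\si(\la,\mu)$, provided that both denominators in (\ref{phase}) are non-zero.
\item[(c)] If $\om^\ell=1$ and $\bh(\om)\in\C\one$, then $\bh'(\om)\in\C\one$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a multiple $T$ of $\ell$ that is a period of the coefficients in the second form, and an index $n\geq0$ at which they do not all vanish. Then
\beq\label{det}
\det\big(\bmm'_n,\bmm'_{n+T},\bmm'_{n+2T}\big)=0.
\eeq
The left-hand side is a rational function over $\Q$ of algebraically independent data, so it vanishes identically. Thus (\ref{det}) holds for all choices of the data for which the finitely many iterates involved are non-zero.

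Take a transcendental $\la$, and set $t=f(\la)$, $t'=f'(\la)$. The vectors $\one$ and $\bh'(\la)$ are independent, and they span the plane
$$
\mathcal{P}=\{\bw\in\C^3:\ (1,-t',t'-1)\,\bw=0\}.
$$
Let $y_j$ be any sequence such that $g_j=F(\SH,t)y_j$ has period $\ell$. With $\al=1-t$ and $\gam_j=t+\epsilon g_j$, the initial data $1+\epsilon y_j$ produce a solution $\tau_j=1+\epsilon y_j+O(\epsilon^2)$ of (\ref{hir}). After subtracting the first column from the other two, the coefficient of $\epsilon^2$ in (\ref{det}) is
\beq\label{det1}
\det\big(\one,\ \bh'(\SH)(y_{n+T}-y_n),\ \bh'(\SH)(y_{n+2T}-y_n)\big)=0.
\eeq

(a) Let $f(\mu)=t$ with $\mu\neq\la$. Then $\mu$ is transcendental. Also $\mu/\la$ is not a root of unity, since otherwise $f((\mu/\la)x)=f(x)$ would hold identically, contrary to Lemma \ref{flem}. For $y_j=\la^j+\mu^j$, equation (\ref{det1}) becomes
$$
(\la\mu)^n(\la^T-1)(\mu^T-1)(\mu^T-\la^T)\det\big(\one,\bh'(\la),\bh'(\mu)\big)=0.
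$$
Hence $\bh'(\mu)\in\mathcal{P}$, that is, $f'(\mu)=f'(\la)$. The mean value of $f'$ over the fibre $f^{-1}(t)$ is a rational function $R(t)$. We have shown that $f'=R(f)$ at every transcendental point, so this holds identically.

(b) Put $\Theta=\Theta_\si(\la,\mu)$ and
$$
\tau_j=1+\xi\la^j+\eta\mu^j+\Theta\,\xi\eta(\la\mu)^j,
$$
with $\xi,\eta$ small. Multiplying out gives $\bmm_j=\sum_{i,l=0}^2(\xi\la^j)^i(\eta\mu^j)^l\,\bw_{il}$, where
$$
\bw_{00}=\one,\quad \bw_{10}=\bh(\la),\quad \bw_{01}=\bh(\mu),\quad
\bw_{11}=\mu^L\bh(\la/\mu)+\Theta\,\bh(\la\mu),
$$
and every other $\bw_{il}$ is a multiple of the one with indices reduced mod $2$. All of these vectors are annihilated by $(1,-t,t-1)$, so $\tau_j$ solves (\ref{hir}) with $\gam_j=t$, $\al=1-t$.

The same expansion holds for $\bmm'_j$, with $\bh',L'$ in place of $\bh,L$ and with the same $\Theta$. Expand (\ref{det}) by the Cauchy--Binet formula. Only the index sets $\{00,10,11\}$ and $\{00,20,01\}$ contribute to the coefficient of $\xi^2\eta$, and the second contributes zero because $\bw'_{20}\in\C\one$. The first contributes a non-zero multiple of $\det(\one,\bh'(\la),\bw'_{11})$ times the Vandermonde determinant of $1,\la^T,(\la\mu)^T$. These three numbers are distinct, since the argument in (a), applied to $1/\mu$, shows that $\la\mu$ is not a root of unity. Therefore $\bw'_{11}\in\mathcal{P}$, which says that $\Theta=\Theta_{\si'}(\la,\mu)$.

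(c) Here $F(\om,t)=0$, so $F(\SH,t)(j\om^j)$ is a constant multiple of $\om^j$, and we may take $y_j=\la^j+j\om^j$. Then (\ref{det1}) becomes
$$
T(\la\om)^n(\la^T-1)^2\det\big(\one,\bh'(\la),\bh'(\om)\big)=0.
$$
So $(1,-t',t'-1)\,\bh'(\om)=0$ for infinitely many $t'$, and the three entries of $\bh'(\om)$ are equal.
\end{proof}

The consequences of (a) and (b) are drawn in different ways for $b\geq2$ and for $b=1$.

\subsection{The case $b\geq2$}

In this case the dispersion relation alone suffices, and we only need its expansion at $x=0$.

\begin{proposition}\label{bbig}
Let $b\geq2$, and suppose that $f'=R(f)$ with $\si'\neq\si$. Then, after interchanging $a$ and $c$ if necessary, $c\in\{b,a+b\}$ and $\si'$ is one of $(a,b,b)$, $(a,b,a+b)$, $(a,2b,a)$.
\end{proposition}

\begin{proof}
Since $\gcd(a,b,c)=1$, we may label the outer entries so that $b\nmid a$, and so that $a\leq c$ if also $b\nmid c$. Put $z=1/f=x^b+\cdots$. Call a type \emph{subordinate} if its function (\ref{fdef}) lies in the subfield $\C((z))$ of $\C((x))$. The given type $\si'$ is subordinate. We determine all subordinate types in three steps.

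\emph{Step 1: a subordinate type is either $(a,b,c')$ for some $c'$, or $(a,2b,a)$.}
Let $(a',b',c')$ be subordinate. Comparing leading terms shows that $b'=mb$ for an integer $m\geq1$, and that
\beq\label{logdiff}
\log(x^{b'}f')-m\log(x^bf)\in z\,\C[[z]].
\eeq
Define the \emph{irregular part} of a power series in $x$ to be the sum of the terms whose exponents are not divisible by $b$. The irregular part of $\psi_{e,mb}$ is zero if $b\mid e$, and begins with $x^e$ otherwise. By (\ref{log}), the irregular part of $\log(x^bf)$ therefore begins with $\nu x^a$, where $\nu=2$ if $c=a$ and $\nu=1$ otherwise. It follows that the irregular part of $z^j$ is $O(x^{a+jb})$.

So by (\ref{logdiff}) the irregular part of $\psi_{a',b'}+\psi_{c',b'}$ begins with $m\nu x^a$. This means that exactly $m\nu$ of the two entries $a',c'$ are equal to $a$. Hence either $m=1$ and at least one of them equals $a$, or $m=2$ and both do.

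\emph{Step 2: if $(a,b,c')$ is subordinate and $c'\neq c$, then $\{c,c'\}=\{b,a+b\}$.}
Write $\{c,c'\}=\{d,d+e\}$ with $e>0$. By the two expressions in (\ref{fdef}),
$$
\frac{f_{(a,b,d)}}{f_{(a,b,d+e)}}
=\frac{(1-x^{b+d})(1-x^{d+e})}{(1-x^d)(1-x^{b+d+e})}
=\frac{f_{(b,d,e)}}{f_{(b,d,e)}-1}.
$$
The left-hand side lies in $\C((z))$, so $(b,d,e)$ is subordinate. One of its outer entries is $b\neq a$, so Step 1 forces $e=a$ and $d=b$.

\emph{Step 3: if $(a,2b,a)$ is subordinate, then $c\in\{b,a+b\}$.}
The function $f_{(a,2b,a)}$ lies in $z^{-2}(1+z\,\C[[z]])$, so its square roots lie in $\C((z))$. By (\ref{ftriple}), both $(a,b,a+b)$ and $(a,b,b)$ are subordinate, and Step 2 applies to at least one of them.

The three steps together prove the proposition.
\end{proof}

\subsection{The case $b=1$}

Now $1/f$ is a local coordinate at $x=0$, so every type is subordinate and the preceding argument gives nothing. Instead we use the phase factor. If $\zeta\in\C^*$ is a pole of $f$, there is a unique holomorphic function $\la(\mu)$ near $\mu=\zeta$ such that
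$$
f(\la(\mu))=f(\mu),\qquad \la(\zeta)=0.
$$
We call this the \emph{branch at $\zeta$}.

\begin{proposition}\label{bone}
Let $\si$ be non-exceptional with $b=1$, and suppose that $\si'\neq\si$ satisfies (a) and (b) of Lemma \ref{soliton}. Then there is an integer $a$ such that $\si$ is $(a,1,1)$ or $(a,1,a+1)$, and $\si'$ is the other of these two types or $(a,2,a)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the phase factors agree along every branch.}
The behaviour at $x=0$ shows that $R(t)\sim t^{b'}$ as $t\to\infty$. So every pole $\zeta\in\C^*$ of $f$ is a pole of $f'$, of order at least $b'$. For any type, (\ref{Fdef}) and (\ref{fdef}) give
\beq\label{Fexp}
F\big(\la x,f(\la)\big)=1-x^b+O\big(\la^{\min(a,c)}\big)\qquad(\la\to0),
\eeq
uniformly for bounded $x$. By Lemma \ref{flem}, the denominators of $\Theta_\si$ and $\Theta_{\si'}$ are thus non-zero along the branch at $\zeta$, for $\mu$ close to $\zeta$. Condition (b) applies at all transcendental $\mu$ there, so $\Theta_\si=\Theta_{\si'}$ along the branch.

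\emph{Step 2: removing outer entries equal to $1$.}
For $e\geq2$, Theorem \ref{main}(ii) with $\ell=1$ shows that Lemma \ref{soliton}, and hence Step 1, applies to the pair $(e,1,1)$, $(e,1,e+1)$. By (\ref{ftriple}) these two types have the same poles and branches. So we may replace $(e,1,1)$ by $(e,1,e+1)$, in the role of either $\si$ or $\si'$, without losing (a) or the conclusion of Step 1. (For $\si'$, note that by (a) each branch for $\si$ is then a branch for $\si'$.) We make these replacements wherever possible. It now suffices to prove that
\beq\label{goal}
\si'=\si,\qquad\text{or}\qquad \si=(a,1,a+1)\ \text{ and }\ \si'=(a,2,a).
\eeq

Since the original type was not exceptional, we have $\si=(a,1,c)$ with $2\leq a\leq c$ and $(a,c)\neq(2,3)$. Put $d=c$ if $c\neq a+1$, and $d=a\geq3$ if $c=a+1$. In both cases $d$ divides neither $a+1$ nor $c+1$. So a primitive $d$th root of unity $\zeta$ is a pole of $f$, and hence a pole of $f'$ of order at least $b'$. By Lemma \ref{flem}, $b'\leq2$, and if $b'=2$ then $d$ divides both $a'$ and $c'$. Also $\si'\neq(1,1,1)$, because $f_{(1,1,1)}$ has no pole in $\C^*$. In view of the replacements, $a',c'\geq2$ in all cases.

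\emph{Step 3: a numerical invariant.}
As all the outer entries are at least $2$, (\ref{phase}) and (\ref{Fexp}) show that along the branch at $\zeta$
$$
\Theta_\si=-\mu^L\,\frac{1-\mu^{-b}}{1-\mu^{b}}+O(\la^2)=\mu^{a+b+c}+O\big((\mu-\zeta)^2\big),
$$
and likewise for $\si'$. Comparing logarithmic derivatives at $\mu=\zeta$ yields
\beq\label{sum}
a'+b'+c'=a+1+c.
\eeq

\emph{Step 4: conclusion.}
Suppose that $b'=2$. Then $2d\leq a'+c'=a+c-1<2c$, so $d=a$ and $c=a+1$. Thus $a'+c'=2a$ and $a'=c'=a$, which is the second alternative in (\ref{goal}).

Suppose that $b'=1$. By (\ref{sum}) and the second expression in (\ref{fdef}),
$$
\frac{f'-1}{f-1}=\frac{(1-x^a)(1-x^c)}{(1-x^{a'})(1-x^{c'})}.
$$
This tends to $1$ as $x\to\zeta$, because $R(t)\sim t$. So $d$ divides as many of $a',c'$ as it does of $a,c$. If it divides both, then $a=c=d$, and (\ref{sum}) gives $a'=c'=d$. Otherwise it divides exactly one of $a',c'$, say $e$. The two remaining entries $a+c-d$ and $a+c-e$ are congruent and non-zero mod $d$, so the limit equals $d/e$. Hence $e=d$, and again $\si'=\si$.
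\end{proof}

\subsection{The periodic coefficient}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
By Lemma \ref{soliton} and Propositions \ref{bbig} and \ref{bone}, the recurrence is of KdV type, and $\si'$ is the type of (\ref{kdv2}) or (\ref{toda}). Let $\om^\ell=\om^p=1$. From (\ref{kdv1}), all three entries of $\bh(\om)$ equal $1+\om^q$. For either choice of $\si'$, the entries of $\bh'(\om)$ are $1+\om^{2q}$ (twice) and $2\om^q$. Lemma \ref{soliton}(c) gives $(1-\om^q)^2=0$, so $\om=1$ because $\gcd(p,q)=1$. Hence $\gcd(\ell,p)=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Remark \ref{generic} we take $\ell=s$. The condition $\gcd(s,p)=1$ holds in the first row of (\ref{table}) only for $r=1$. It always holds in the second and third rows, and never in the fourth. Equations (\ref{d2}) and (\ref{d3}) are the case $(p,q)=(1,N)$ of the first row, and the statements about $K_n$ follow from (\ref{Kper}). The type $(1,1,N-1)$ is exceptional only for $N=2,3$.
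\end{proof}

\section{A B\"acklund transformation for the Toda reductions}

Let $P>Q\geq1$ be coprime, put $J=P-Q$, and let $\al\neq0$. The $(Q,-P)$ reduction of the discrete time Toda equation \cite{HKW} is
\beq\label{todared}
\frac{v_m}{v_{m+P}}-\frac{v_{m-P}}{v_m}+\al^2\Big(\frac{v_{m+J}}{v_m}-\frac{v_m}{v_{m-J}}\Big)=0,
\eeq
and its bilinear form has type $(J,Q,J)$. For $Q=1$ it was shown in \cite{HKQ} that (\ref{dtkq}) with $N=2P-1$ provides a BT for (\ref{todared}).

To find the analogue for odd $Q$, take $(r,s,N)=(Q,2Q,2P-Q)$. Multiplying the first expression for $\gam_n$ in (\ref{gamV}) by the second expression for $\gam_{n+Q}$ gives
$$
\gam_n\gam_{n+Q}=(V_n-\al V_{n+N})\Big(\frac{1}{V_{n+N+Q}}-\frac{\al}{V_{n+Q}}\Big).
$$
With $v_m=V_{2m}$ and $\tv_m=V_{2m+Q}$, the condition that $\gam_n\gam_{n+Q}$ be a constant $\Gamma$ becomes
\begin{align}
(v_m-\al\tv_{m+J})\Big(\frac{1}{v_{m+P}}-\frac{\al}{\tv_m}\Big)&=\Gamma,\label{b1}\\
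(\tv_m-\al v_{m+P})\Big(\frac{1}{\tv_{m+P}}-\frac{\al}{v_{m+Q}}\Big)&=\Gamma.\label{b2}
\end{align}
For $\Gamma\neq0$ this condition implies $\gam_{n+2Q}=\gam_n$. So for odd $Q$, every solution of this system interlaces to a solution $u_n=V_n/V_{n+1}$ of (\ref{equ}), and the vanishing of (\ref{lift}) is the required analogue of the lifted DTKQ equation. The system (\ref{b1}), (\ref{b2}) itself makes sense for all $Q$.

On the unreduced lattice, BTs for the discrete Toda equation go back to Hirota \cite{hirotabt}. To treat the reductions we use the Lax and gauge matrices of \cite{HKQ}, with the unit shift replaced by $Q$, and the eigenvector construction of Kuznetsov and Sklyanin \cite{KS}. Let
$$
\bL_m=\begin{pmatrix}\eta+\Pi_m & v_m\\ -1/v_m & 0\end{pmatrix},\qquad
\bM_m=\begin{pmatrix}1-\al\eta-\al^2v_m/v_{m-J} & -\al v_m\\ \al/v_{m-J} & 1\end{pmatrix},
$$
where $\eta$ is a spectral parameter and $\al\Pi_m=\al^2v_m/v_{m-J}+v_{m-P}/v_m-1$. Then (\ref{todared}) is equivalent to
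\beq\label{zc}
\bL_m\bM_{m+P}=\bM_{m+J}\bL_{m+P}.
\eeq
On solutions of (\ref{todared}) we have
$$
\bW_m:=(1-\al\eta)\bM_{m+J}^{-1}\bL_m=
\begin{pmatrix}\eta+\al^{-1}(v_m/v_{m+P}-1) & v_m\\ -1/v_{m+P} & -\al\end{pmatrix}.
$$
The monodromy matrix is
$$
\mathcal{M}_m=\bL_{m+Q}\bL_{m+2Q}\cdots\bL_{m+JQ}\,\bW_{m+(Q-1)J}\cdots\bW_{m+J}\bW_m,
$$
and by (\ref{zc}) its characteristic polynomial is independent of $m$. This polynomial defines the spectral curve.

Next, write $[x,y]=\rd x\wedge\rd(1/y)$, which equals both $\rd\log x\wedge\rd(x/y)$ and $\rd\log y\wedge\rd(x/y)$, and set
$$
\mathsf{A}_m=[v_{m-P},v_m],\qquad \mathsf{B}_m=\al^2[v_m,v_{m-J}],\qquad
\Omega=\sum_{m=0}^{P-1}\mathsf{A}_m+\sum_{m=0}^{J-1}\mathsf{B}_m.
$$
The closed form $\Omega$ pairs $v_0,\ldots,v_{P-1}$ with $v_{-P},\ldots,v_{-1}$ through a triangular matrix with non-zero diagonal, so it is symplectic. Applying $\rd\log v_m\wedge\rd$ to (\ref{todared}) gives $\mathsf{A}_{m+P}-\mathsf{A}_m+\mathsf{B}_{m+J}-\mathsf{B}_m=0$, so $\Omega$ is preserved by (\ref{todared}).

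\begin{theorem}\label{bt}
Let $v_m$ be a nowhere zero solution of (\ref{todared}). For all but countably many $\Gamma\in\C^*$, exactly two nowhere zero sequences $\tv_m$ satisfy (\ref{b1}) and (\ref{b2}). Each of them is a solution of (\ref{todared}) with the same spectral curve as $v_m$. For fixed $\Gamma$, the correspondence $v\mapsto\tv$ preserves $\Omega$.
\end{theorem}

\begin{proof}
Put $\kappa=(1-\Gamma)/\al$, and let $\Lambda_m$ be the line spanned by $(\tv_m,-1)^T$. At $\eta=\kappa$, the condition $\bM_{m+P}\Lambda_{m+P}=\Lambda_m$ is exactly (\ref{b2}), while $\bL_m\Lambda_m=\Lambda_{m-Q}$ reads
\beq\label{r1}
\Pi_m+\kappa=\frac{\tv_{m-Q}}{v_m}+\frac{v_m}{\tv_m}.
\eeq
After a shift by $P$, the latter can be rearranged as
$$
\frac{v_m-\al\tv_{m+J}}{v_{m+P}}=\Gamma+\al v_{m+P}\Big(\frac{1}{\tv_{m+P}}-\frac{\al}{v_{m+Q}}\Big).
$$
Given (\ref{b2}), the right-hand side equals $\Gamma\tv_m/(\tv_m-\al v_{m+P})$, so (\ref{r1}) is then equivalent to (\ref{b1}).

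The kernel of $(i,j)\mapsto iP+jQ$ is generated by $(Q,-P)$. So by (\ref{zc}), the families of lines satisfying both conditions correspond to the eigenlines of $\mathcal{M}_0(\kappa)$. Now $\mathcal{M}_m$ is a product of $P$ factors, each equal to $\mathrm{diag}(\eta,0)$ plus a constant matrix with non-zero off-diagonal entries. Hence its trace is monic of degree $P$ in $\eta$, and its off-diagonal entries have degree exactly $P-1$. Its determinant is $(1-\al\eta)^Q$. Therefore, outside a countable set of $\kappa$, every $\mathcal{M}_m(\kappa)$ has exactly two eigenlines, neither of which is a coordinate axis. This proves the first claim.

The system (\ref{b1}), (\ref{b2}) is invariant under $(v_m,\tv_m)\mapsto(\tv_m,v_{m+Q})$, so along with (\ref{r1}) we have
\beq\label{r2}
\tilde\Pi_m+\kappa=\frac{v_m}{\tv_m}+\frac{\tv_m}{v_{m+Q}},
\eeq
where tildes denote quantities built from $\tv$. We claim that
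$$
\bL_m\bG_m=\bG_{m-Q}\tilde{\bL}_m,\qquad \bM_m\bG_m=\bG_{m-P}\tilde{\bM}_m,\qquad
\bG_m=\begin{pmatrix}\eta-\kappa+\tv_m/v_{m+Q} & \tv_m\\ -1/v_{m+Q} & -1\end{pmatrix}.
$$
In each relation the determinants agree, and the $(2,2)$ entries agree and are non-zero, so only the off-diagonal entries need checking. The $(1,2)$ and $(2,1)$ entries of the first relation reduce to (\ref{r1}) and (\ref{r2}). Those of the second reduce to (\ref{b2}) at $m-P$ and (\ref{b1}) at $m-J$. It follows that $\tilde{\bL}_m,\tilde{\bM}_m$ satisfy (\ref{zc}), and that $\mathcal{M}_m\bG_m=\bG_m\tilde{\mathcal{M}}_m$. This proves the second claim.

Finally, put $\mathsf{C}_m=\al[v_m,\tv_m]$ and $\mathsf{D}_m=\al[\tv_{m-Q},v_m]$. Apply $\rd\log v_m\wedge\rd$ to (\ref{r1}) and $\rd\log\tv_m\wedge\rd$ to (\ref{r2}), and note that the differentials of the two factors in (\ref{b2}) have zero wedge product. This gives
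$$
\mathsf{A}_m+\mathsf{B}_m=\mathsf{C}_m+\mathsf{D}_m,\qquad
\tilde{\mathsf{A}}_m+\tilde{\mathsf{B}}_m=\mathsf{C}_m+\mathsf{D}_{m+Q},\qquad
\tilde{\mathsf{A}}_m+\mathsf{B}_m=\mathsf{C}_m+\mathsf{D}_{m-J}.
$$
Hence $\tilde{\mathsf{A}}_m-\mathsf{A}_m=(1-\SH^J)\mathsf{D}_{m-J}$ and $\tilde{\mathsf{B}}_m-\mathsf{B}_m=(\SH^P-1)\mathsf{D}_{m-J}$, so
$$
\tilde\Omega-\Omega=\Big(\frac{\SH^P-1}{\SH-1}(1-\SH^J)+\frac{\SH^J-1}{\SH-1}(\SH^P-1)\Big)\mathsf{D}_{-J}=0,
$$
as required.
\end{proof}

\begin{remark}
Theorem \ref{main}(iii) explains why the interlacing needs $Q$ to be odd. Suppose that the even and odd subsequences of a generic solution of a non-exceptional recurrence (\ref{hir}) have bilinear forms of type $(J,Q,J)$. Then the solution has a form of type $(2J,2Q,2J)$. This must be $(a,2b,a)$ with $a,b$ coprime, so $Q$ is odd.
\end{remark}

\section{Examples}

\subsection{The DTKQ equation with $N=4$ and $N=5$}

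For $N=4$, the relation $\tau_{n+9}\tau_n+\al\tau_{n+8}\tau_{n+1}=K\tau_{n+5}\tau_{n+4}$ was found in \cite{HKQ}. By Corollary \ref{cor}, the same first integral $K$ appears in a third and last form,
$$
\tau_{n+10}\tau_n=\al^2\tau_{n+8}\tau_{n+2}+K\gam_n\,\tau_{n+5}^2.
$$
The other two three-term Somos-6 recurrences, with $(r,s,N)=(1,3,3)$ and $(2,3,3)$, do not occur in (\ref{table}). So their generic solutions have no second form.

For $N=5$, the sequence $1,1,1,1,1,1,1,4,11,23,79,148,1244,9860,\ldots$ is given in \cite{HKQ}. It has $\al=3$, $\gam_0=1$, $\gam_1=2$, and satisfies (\ref{d3}) with $K_n=533$. The additional relation (\ref{d2}) is
$$
\gam_{n+1}\tau_{n+11}\tau_n+3\gam_n\tau_{n+10}\tau_{n+1}=533\,\tau_{n+6}\tau_{n+5},
$$
which for $n=0,1$ reads $2\cdot148+3\cdot79=533$ and $1244+6\cdot148=533\cdot4$.

\subsection{A member of the third family: $(r,s,N)=(2,5,3)$}

Here (\ref{equ}) is the sixth-order equation
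$$
\sum_{j=0}^{5}u_{n+j}u_{n+j+1}+\be=\al\Big(\frac{1}{u_{n+2}}+\frac{1}{u_{n+3}}+\frac{1}{u_{n+4}}\Big),
$$
with $u_n=\tau_{n+6}\tau_n/(\tau_{n+5}\tau_{n+1})$ and $(p,q)=(3,2)$. Its three bilinear forms are
\begin{align*}
\tau_{n+8}\tau_n&=\gam_n\tau_{n+6}\tau_{n+2}+\al\,\tau_{n+5}\tau_{n+3},\\
\tau_{n+7}\tau_n&=\al^{-1}K_n\tau_{n+5}\tau_{n+2}-\gam_{n+2}\tau_{n+4}\tau_{n+3},\\
\tau_{n+10}\tau_n&=\gam_n\gam_{n+2}\tau_{n+6}\tau_{n+4}+K_n\tau_{n+5}^2,
\end{align*}
where $\gam_n$ has period $5$ and $K_n$ has period $3$.

\section{Conclusions}

The two bilinear equations found in \cite{HKQ} belong to a set of three, which exists for both parities of $N$ and is complete for $N\geq4$. Outside the exceptional types, a three-term Gale--Robinson recurrence has a second three-term form only when it is of KdV type. Among the maps (\ref{equ}), exactly three infinite families have this property.

Theorem \ref{main}(iii) has two limitations. It concerns generic solutions, so it does not exclude further relations for special initial data or special parameter values, such as $\be=0$. It also says nothing about the three exceptional types. For these $f$ has degree two and conditions (a) and (b) of Lemma \ref{soliton} are empty; for Somos-4 and Somos-5 the conclusion is in fact false, by \cite{svdp}. A natural next problem is to classify the four-term relations, where the determinant (\ref{det}) has size four and three solitons enter at leading order.

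\end{document}
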